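\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\APL{A_{PL}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Canonical Intersection Spaces of Projective Varieties}
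\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a middle perversity intersection space for every singular normal complex projective variety, with no restriction on the depth of the stratification or on the link fibrations. It is a finite $CW$-complex, its rational homotopy type does not depend on any choice, and attaching one cell turns it into a rational Poincar\'e duality space. Its cohomology ring is functorial and has a split mixed Hodge structure. Rationally it is Banagl's space when the singularities are isolated, and in general it is a spatial realization of one of Geske's algebraic intersection spaces. We prove that functoriality forces its Betti numbers. In a range of degrees, it has the cohomology of a smoothing with smooth total space exactly when the monodromy $h$ satisfies $(h-1)^2=0$. The construction replaces homology truncation of the link by a cotruncation governed by weight minus degree. Counterexamples show that truncations cannot be used instead, and that cotruncations need not exist for non-algebraic spaces or for other perversities.
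\end{abstract}

\maketitle

\section{Introduction}

Banagl's theory of intersection spaces \cite{Ban10} aims to restore Poincar\'e duality on a singular space $X$ by modifying the space near its singular set, where Goresky and MacPherson \cite{GM} modify the chains. The rational cohomology of the new space has an internal cup product, which intersection cohomology lacks. For projective hypersurfaces with isolated singularities it is closely related to the cohomology of a smoothing \cite{BM2}. Banagl and Maxim asked in \cite{BM1} to which singularities the construction extends, and whether it yields Hodge structures on algebraic varieties.

For non-isolated singularities, the known spatial constructions require strong hypotheses on the strata or on the link fibrations. Examples of such hypotheses are triviality of the fibrations \cite{Ban10}, equivariant Moore approximations \cite{BC}, strata of dimension at most one \cite{Ban12}, and a toric structure \cite{BG}. Agust\'in and Fern\'andez de Bobadilla \cite{AF} gave an obstruction theory in arbitrary depth, for spaces and for constructible complexes. Their obstructions vanish for compatibly trivialized links, and self-dual complexes were obtained in that case in \cite{AEF}. They also found a normal algebraic variety with two strata on which no fibrewise construction is possible, even at the level of sheaves.

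Geske \cite{Ge} works with a neighbourhood of the whole singular set. For every projective variety he obtains \emph{algebraic intersection spaces}, and suitable choices satisfy duality. These are chain complexes: they depend on choices and come with neither a space nor a cup product. In another direction, Klimczak \cite{Kl1} and Wrazidlo \cite{Wr1} express duality by the cup product, after attaching a top cell. Their results cover isolated singularities and certain spaces of depth one, and higher depth is left open in \cite{Wr1}. For isolated singularities, Hodge structures on the rational homotopy type are constructed in \cite{Kl2}.

In this paper we obtain the space, the cup product, the duality and the Hodge structure together, for all normal projective varieties. As in \cite{Ge} we modify a neighbourhood of the whole singular set; the counterexample of \cite{AF} rules out a fibrewise procedure. The proof rests on two observations.

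The first is that a classical intersection space uses a homology truncation $L_<\to L$ of the link only through its cofibre $L\to F$, which we call a cotruncation. A truncation requires a certain subspace of $H^*(L)$ to be an ideal, while a cotruncation only requires it to be closed under products. We give a toric fourfold on which no truncation exists.

The second is that Hodge theory always supplies a cotruncation. The cochain algebra of $L$ has a model graded by weights, and the difference between weight and degree is a multiplicative grading which the differential lowers by one. The part where this difference is positive can be cut out as a subalgebra. Products land where the difference is at least $2$, whereas the orientation class of $L$ lies where it equals $1$. This gap produces the top cell.

Several ingredients are due to others. The relation between weights and intersection cohomology on links is the semipurity theorem; see Durfee and Saito \cite{DS}. Durfee and Hain \cite{DH} used it to prove vanishing of cup products in links. Weight gradings on cochain algebras go back to Morgan \cite{Mor}, and we obtain ours by the method of Cirici and Horel \cite{CH}, applied to Tubach's enhancement \cite{Tub} of mixed Hodge modules. Truncation by weight minus degree appears in proofs that purity implies formality \cite{CH}, and is akin to Bondarko's Chow $t$-structure \cite{Bon}. Cotruncation of differential forms by degree is used in \cite{Ban16,Wr2}.

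\section{Main results}

We describe the results here and indicate where each one is proved. Homology and cohomology have rational coefficients. The \emph{rational homotopy type} of a space $Y$ means the quasi-isomorphism class of Sullivan's algebra $\APL(Y)$.

Let $X$ be an irreducible complex projective variety of dimension $n$. Let $\Sigma\subset X$ be a non-empty closed algebraic subset containing $\Sing(X)$, of dimension $s\leq n-2$. The main case is that of a singular normal variety with $\Sigma=\Sing(X)$. Put $U=X\setminus\Sigma$. Let $T$ be a closed tubular neighbourhood of $\Sigma$, let $L=\partial T$, and let $M$ be the complement of the interior of $T$. We keep this notation throughout. The interior cohomology of $U$ is
$$H^k_!(U)=\im\big(H^k_c(U)\to H^k(U)\big).$$

\subsection{Existence, Hodge structure and duality}

\begin{maintheorem}
There is a finite simply connected $CW$-complex $F\supset L$ such that $IX=M\cup_L F$ has the following properties.
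\begin{enumerate}
\item The rational homotopy type of $IX$ depends only on $(X,\Sigma)$. If $\Sigma$ is finite, it is that of Banagl's middle perversity intersection space. In general the reduced chain complex of $IX$ is quasi-isomorphic to an algebraic intersection space in the sense of Geske.
\item The ring $H^*(IX)$ has a split mixed Hodge structure compatible with the cup product, and
$$\widetilde H^k(IX)\cong\bigoplus_{w<k}\Gr^W_wH^k_c(U)\ \oplus\ H^k_!(U)\ \oplus\ \bigoplus_{w>k}\Gr^W_wH^k(U).$$
It is functorial for morphisms $f:X'\to X$ with $f^{-1}(\Sigma)=\Sigma'$.
\item Attaching a single $2n$-cell to $IX$ gives a rational Poincar\'e duality space $\widehat{IX}$ of dimension $2n$, whose rational homotopy type also depends only on $(X,\Sigma)$. Its signature is the Novikov signature of $M$.
\end{enumerate}
\end{maintheorem}

Sections~\ref{sec:top} and~\ref{sec:weights} contain the preparations. The space is constructed in Theorem~\ref{th:exist}, and Lemma~\ref{lem:classical} and Proposition~\ref{prop:isolated} complete the proof of (1). Part (2) is Theorem~\ref{th:ring} and part (3) is Theorem~\ref{th:duality}.

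\subsection{Uniqueness and comparison}

Geske's Betti numbers depend on the choice of a subspace of $H^*(L)$. Theorem~\ref{th:unique} shows that those of $IX$ are the largest possible, and that every choice which is compatible with closed embeddings gives the Betti numbers of $IX$. This characterization does not mention Hodge theory.

Suppose that $X$ has two strata and admits an intersection space complex in the sense of \cite{AF}. Theorem~\ref{th:sheaf} shows that one of these complexes has hypercohomology $\widetilde H^*(IX)$, which thus acquires a cup product and a spatial realization; compare Questions (2) and (3) in \cite[Section 2.6]{AF}. In higher depth our space follows Geske's theory, which differs from the intersection space pairs of \cite{AF}; see \cite[Section 6]{Ge}.

\subsection{Smoothings}

Let $X$ be the special fibre of a projective smoothing with smooth total space, nearby fibre $X_t$ and monodromy $h$. Theorem~\ref{th:smoothing} states that
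$$\dim H^k(IX)=\dim\Ker\big((h-1)^2\,|\,H^k(X_t)\big)\qquad\text{for } 2s+2\leq k\leq 2n-2s-2.$$
In the degrees of this range where $(h-1)^2=0$, the Hodge numbers and cup products of $X_t$ are recovered from $IX$. This extends the comparison of \cite{BM2} beyond isolated singularities.

\subsection{Examples and counterexamples}

Example~\ref{ex:AF} computes the Betti numbers of $IX$ for a compactification of the obstructed variety of \cite{AF}. Example~\ref{ex:toric} is a toric fourfold whose link has no truncation, so none of its algebraic intersection spaces arises by coning off a map into the link. Examples~\ref{ex:real} and~\ref{ex:perversity} show that cotruncations need not exist if we drop algebraicity or change the perversity.

\subsection{Open questions}

\begin{enumerate}
\item If $\Sigma$ has codimension one, our cochain algebra is still defined, but the part which models $F$ may have cohomology in degree one. Is it still realized by a space? Our theorem reaches a non-normal variety with divisorial singularities only through its normalization.
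\item Is there a version of Theorem~\ref{th:smoothing} for singular total spaces, or for rational homotopy types?
\item Does the Main Theorem hold for normal compact K\"ahler spaces?
\end{enumerate}

\section{Intersection spaces and cotruncations}\label{sec:top}

\subsection{Topological preliminaries}

Denote the inclusions by $j:U\to X$ and $i:\Sigma\to X$. All functors on sheaves are derived. We take $T=\{r\leq\epsilon\}$, where $r\geq0$ is a real algebraic function with zero set $\Sigma$ and $\epsilon$ is small \cite{Dur}. Then $M$ is a compact oriented manifold with boundary $L$, and $T\setminus\Sigma\cong L\times(0,\epsilon]$. Hence
$$H^*(M)=H^*(U),\qquad H^*(M,L)=H^*_c(U),\qquad H^*(L)=\HH^*(\Sigma,i^*j_*\QQ_U),$$
and there is an exact sequence of $H^*(U)$-modules
\begin{equation}\label{eq:les}
\cdots\to H^{k-1}(L)\xrightarrow{\ \delta\ }H^k_c(U)\to H^k(U)\to H^k(L)\to\cdots.
\end{equation}

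Let $IC$ be the middle perversity intersection complex, shifted so that $IC|_U=\QQ_U$. We have $IH^*(T)=\HH^*(\Sigma,i^*IC)$, and we put
$$J^*=\im\big(IH^*(T)\to H^*(L)\big).$$

\begin{definition}\label{def:cotr}
A \emph{complement} is a subspace $C^*=\bigoplus_k C^k$ with $H^k(L)=J^k\oplus C^k$ for all $k$.

A \emph{truncation} of $L$ is a map $L_<\to L$ such that $J^*\to H^*(L_<)$ is an isomorphism.

A \emph{cotruncation} of $L$ is a map $L\to F$ to a path connected space such that $\widetilde H^*(F)\to H^*(L)$ is injective and its image is a complement. Its \emph{intersection space} is the homotopy pushout $M\cup_LF$.
\end{definition}

Truncations are the topological intersection approximations of \cite{Ge}. As explained there, they include Banagl's Moore approximations and the fibrewise truncations of \cite{BC}. The classical intersection space is the mapping cone of $L_<\to M$. Geske also considers chain maps $P_\bullet\to C_\bullet(L)$ such that $J^*\to H^*(P_\bullet)$ is an isomorphism. The cone of $P_\bullet\to C_\bullet(M)$ is then an \emph{algebraic intersection space}, and the kernel of $H^*(L)\to H^*(P_\bullet)$ is a complement $C^*$. By the exact sequence of the cone, its Betti numbers are
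\begin{equation}\label{eq:betti}
b_k(C)=\dim H^k(U)+\dim J^{k-1}-r_k(C)-r_{k-1}(C),
\end{equation}
where $r_k(C)$ is the rank of $H^k(U)\to H^k(L)/C^k$.

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item The cofibre of a truncation is a cotruncation, whose intersection space is the mapping cone of $L_<\to M$.
\item For any cotruncation, the reduced chain complex of $M\cup_LF$ is quasi-isomorphic to an algebraic intersection space with the same complement.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be the cofibre. Since $H^*(L)\to H^*(L_<)$ is onto, $\widetilde H^*(F)$ maps isomorphically to its kernel, which is a complement. We have $J^0=H^0(L)$ (see Lemma~\ref{lem:semipure}), so $F$ is connected. The second assertion follows by composing homotopy pushouts.

(2) Let $P_\bullet$ be the homotopy fibre of $C_\bullet(L)\to C_\bullet(F,pt)$. Then $H^*(P_\bullet)=H^*(L)/\widetilde H^*(F)$. The cone of $P_\bullet\to C_\bullet(M)$ is the homotopy pushout of $C_\bullet(M)\leftarrow C_\bullet(L)\to C_\bullet(F,pt)$, which computes $\widetilde H_*(M\cup_LF)$.
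\end{proof}

\subsection{Finite approximations}

The following standard fact will keep our spaces finite.

\begin{lemma}\label{lem:finite}
Let $Y$ be a simply connected $CW$-complex whose total rational homology is finite dimensional. Every map $L\to Y$ extends to a rational homology equivalence $F\to Y$, where $F\supset L$ is a finite simply connected complex.
\end{lemma}

\begin{proof}
Attach finitely many cells of dimensions $1$ and $2$ to $L$ to obtain a simply connected complex $F$. The map extends to $F$ because $Y$ is simply connected. Replace $Y$ by the mapping cylinder. The space $H_*(Y,F)$ is finite dimensional. If it is not zero, let $k\geq2$ be its lowest degree. By the rational relative Hurewicz theorem, some element of $\pi_k(Y,F)$ has non-zero image in $H_k(Y,F)$. Attach a $k$-cell to $F$ and extend the map by means of this element. The exact sequence of a triple shows that $\dim H_*(Y,F)$ drops by one, so the process terminates.
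\end{proof}

\section{A weight grading on the cochains of the link}\label{sec:weights}

\subsection{Weights in cohomology}

By Saito's theory \cite{Sai}, the sequence (\ref{eq:les}) is a sequence of mixed Hodge structures, compatible with products and with Poincar\'e duality on $U$. Since $U$ is smooth, $H^k(U)$ has weights $\geq k$ and $H^k_c(U)$ has weights $\leq k$. We need the following form of semipurity; compare \cite{DS}.

\begin{lemma}\label{lem:semipure}
We have $J^k=W_kH^k(L)$ for all $k$. Moreover $J^k=H^k(L)$ for $k<n-s$, and $J^k=0$ for $k\geq n+s$.
\end{lemma}

\begin{proof}
The triangle $i^!IC\to i^*IC\to i^*j_*\QQ_U$ gives an exact sequence of mixed Hodge structures
$$\HH^k(\Sigma,i^*IC)\to H^k(L)\to\HH^{k+1}(\Sigma,i^!IC).$$
The complex $IC$ is pure of weight $0$ and $\Sigma$ is projective. So the first term has weights $\leq k$ and the last has weights $\geq k+1$, which proves the first claim. The complex $i^!IC[n]$ lies in perverse degrees $\geq1$, hence in ordinary degrees $\geq1-s$, and the last term vanishes for $k<n-s$. The complex $i^*IC[n]$ lies in perverse degrees $\leq-1$, so its hypercohomology vanishes in degrees $\geq s$, and the first term vanishes for $k\geq n+s$.
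\end{proof}

The next lemma is known; see for instance \cite{CH}. We include a short proof.

\begin{lemma}\label{lem:split}
One can choose for every rational mixed Hodge structure $V$ a decomposition $V=\bigoplus_wV^{(w)}$ into rational subspaces, with $W_mV=\bigoplus_{w\leq m}V^{(w)}$, compatibly with morphisms and tensor products.
\end{lemma}

\begin{proof}
Deligne's decomposition $V_\CC=\bigoplus I^{p,q}$ is compatible with morphisms and tensor products \cite[Chapter 3]{PS}. Let $Y^\CC_V\in\mathrm{End}(V)\otimes\CC$ act by $p+q$ on $I^{p,q}$. Choose a $\QQ$-linear map $\pi:\CC\to\QQ$ with $\pi(1)=1$, and set $Y_V=(\mathrm{id}\otimes\pi)(Y^\CC_V)$. The conditions
$$fY_V=Y_{V'}f,\qquad Y_{V\otimes V'}=Y_V\otimes1+1\otimes Y_{V'},\qquad (Y_V-m)W_mV\subset W_{m-1}V,$$
where $f:V\to V'$ is any morphism, are affine linear equations with rational coefficients. They hold for $Y^\CC$, hence for $Y$. The third one implies that $Y_V$ is diagonalizable and that its eigenspaces $V^{(w)}$ split $W$.
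\end{proof}

We fix such a splitting and use it to identify $V$ with $\Gr^WV$.

\subsection{Weighted algebras}

A \emph{cdga} is a unital, $\ZZ$-graded, commutative differential graded $\QQ$-algebra.

\begin{definition}
A \emph{weighted cdga} is a cdga with a second multiplicative grading, $B=\bigoplus_{k,w}B^{k,w}$, such that $dB^{k,w}\subset B^{k+1,w}$. Elements of $B^{k,w}$ have degree $k$, weight $w$ and \emph{excess} $w-k$.
\end{definition}

A lower index on a weighted object denotes the excess. Thus
$$B_e\cdot B_{e'}\subset B_{e+e'},\qquad dB_e\subset B_{e-1}.$$
We use the same notation for the terms of (\ref{eq:les}), graded by Lemma~\ref{lem:split}. In these terms
\begin{equation}\label{eq:bounds}
H^*(U)_{<0}=0,\qquad H^*_c(U)_{>0}=0,\qquad J^*=H^*(L)_{\leq0}.
\end{equation}

To lift the gradings to cochains we use two foundational results.

\begin{itemize}
\item[(H1)] For a quasi-projective variety $S$, the category $D^bMHM(S)$ is the homotopy category of a stable symmetric monoidal $\infty$-category $\cD(S)$, to which the six operations lift. Pull-backs are symmetric monoidal. So is the functor $\mathrm{rat}$ to complexes of sheaves, and it commutes with the operations. For a point, $\cD(pt)$ is the bounded derived $\infty$-category of polarizable mixed Hodge structures. See \cite{Sai,Tub}. (Tubach shows that $\cD(S)$ is the derived category of its constructible heart, where pull-backs, tensor products and $\mathrm{rat}$ are exact.)
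\item[(H2)] Cdgas form a model category, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. Its localization is the $\infty$-category of commutative algebras in the derived $\infty$-category of rational vector spaces, and diagrams of such algebras can be represented by strict diagrams. The same holds for weighted cdgas and weight graded vector spaces. See \cite{Hin} and \cite[4.5.4.7 and 1.3.4.25]{Lur}.
\end{itemize}

\begin{proposition}\label{prop:model}
The pair $(X,\Sigma)$ determines a surjection of weighted cdgas $\rho:A\to B$, up to quasi-isomorphism of such morphisms, with the following properties.
\begin{enumerate}
\item After forgetting weights, $\rho$ is quasi-isomorphic to the restriction $\APL(M)\to\APL(L)$.
\item Put $K=\Ker\rho$. The resulting isomorphisms $H(K)\cong H^*_c(U)$, $H(A)\cong H^*(U)$ and $H(B)\cong H^*(L)$ preserve the weight gradings.
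\item A morphism $f:X'\to X$ with $f^{-1}(\Sigma)=\Sigma'$ induces, for suitable representatives, a morphism from $\rho$ to $\rho'$ which gives the usual pull-backs in cohomology.
\end{enumerate}
\end{proposition}

\begin{proof}
Direct images are right adjoints of symmetric monoidal functors, so they preserve commutative algebras. Hence $j_*\QQ_U\to i_*i^*j_*\QQ_U$ is a morphism of commutative algebras in $\cD(X)$. Its fibre is $j_!\QQ_U$. Its direct image to the point is a morphism $\rho^H$ of commutative algebras in $\cD(pt)$. The functor $\Gr^W$ from mixed Hodge structures to weight graded vector spaces is exact and symmetric monoidal. By (H2) we can represent $\Gr^W\rho^H$ by a surjection of weighted cdgas, which we call $\rho$. The morphism $\Gr^W\rho^H$ involves no choice.

Lemma~\ref{lem:split} is an isomorphism between the exact symmetric monoidal functors $V\mapsto\bigoplus_w\Gr^W_wV$ and $V\mapsto V$. Applied termwise to complexes, it identifies the morphism of cdgas underlying $\rho$ with
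$$\mathrm{rat}(\rho^H):\ R\Gamma(U,\QQ)\longrightarrow R\Gamma(\Sigma,i^*j_*\QQ_U)=\varinjlim_{\epsilon'\to0}R\Gamma(\{0<r<\epsilon'\},\QQ).$$
The transition maps are equivalences. For a manifold $Y$, the commutative algebra $R\Gamma(Y,\QQ)$ is naturally modelled by $\APL(Y)$. This gives (1). In cohomology the identification is the splitting of Lemma~\ref{lem:split}, which gives (2).

For (3), apply the transformation $\mathrm{id}\to i_*i^*$ to $j_*\QQ_U\to f_*j'_*\QQ_{U'}$ and use proper base change. This gives a commutative square of commutative algebras from $\rho^H$ to $\rho'^H$. Apply $\Gr^W$ and (H2).
\end{proof}

\section{A canonical construction of intersection spaces}\label{sec:construction}

\subsection{The cochain algebra}

For a weighted cdga $B$ define
$$\tau B=\Ker(d:B_1\to B_0)\oplus\bigoplus_{e\geq2}B_e.$$
This is a subcomplex, and
\begin{equation}\label{eq:tau}
H(\tau B)=H(B)_{\geq1},\qquad \tau B\cdot\tau B\subset B_{\geq2}\subset\tau B.
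\end{equation}

\begin{definition}
With $\rho:A\to B$ as in Proposition~\ref{prop:model}, put
$$B^+=\QQ\oplus\tau B\subset B,\qquad \bar\cI=\rho^{-1}(\tau B),\qquad \cI=\rho^{-1}(B^+)=\QQ\oplus\bar\cI.$$
\end{definition}

By (\ref{eq:tau}), $B^+$ and $\cI$ are weighted cdgas. Since $\rho$ is surjective, $\cI$ is the homotopy pull-back of $A\to B\leftarrow B^+$. Since $\tau$ preserves quasi-isomorphisms, the quasi-isomorphism class of $\cI$ depends only on $(X,\Sigma)$. The inclusions $K\subset\bar\cI\subset A$ induce maps
$$H^*_c(U)\xrightarrow{\ \alpha\ }H(\bar\cI)\xrightarrow{\ \beta\ }H^*(U).$$

\begin{lemma}\label{lem:cohomology}
The map $\alpha$ is bijective in negative excess, and $\beta$ is bijective in positive excess. In excess zero $\alpha$ is surjective and $\beta$ is injective, so that $H(\bar\cI)_0=H^*_!(U)$. Moreover
\begin{equation}\label{eq:products}
\beta(xy)=\beta(x)\beta(y),\qquad \alpha(u)\,y=\alpha(u\,\beta(y))
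\end{equation}
for $x,y\in H(\bar\cI)$ and $u\in H^*_c(U)$, and these two rules determine the product.
\end{lemma}

\begin{proof}
Written according to excess, the complex $\bar\cI$ is
$$\cdots\to A_3\to A_2\to\{a\in A_1:\ da\in K_0\}\to K_0\to K_{-1}\to\cdots.$$
In positive excess it has the same cocycles and coboundaries as $A$, and in negative excess the same as $K$. In excess zero its cohomology is the space of cocycles of $K_0$ modulo $K_0\cap dA_1$. This is the image of $H(K)_0\to H(A)_0$, which is all of $H^*_!(U)$ by (\ref{eq:bounds}).

The rules (\ref{eq:products}) hold because $\bar\cI$ is closed under products and $K$ is an ideal of $A$. Consider the product of two homogeneous classes. If one of them has excess $\leq0$, it lies in the image of $\alpha$ and the second rule computes the product. Otherwise the product has positive excess, where $\beta$ is injective, and the first rule computes it.
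\end{proof}

\subsection{The space}

\begin{theorem}\label{th:exist}
There is a cotruncation $L\subset F$ with complement $H^*(L)_{\geq1}$ such that $F$ is a finite simply connected complex and the diagrams
$$\APL(M)\to\APL(L)\leftarrow\APL(F)\qquad\text{and}\qquad A\to B\leftarrow B^+$$
are quasi-isomorphic. The finite complex $IX=M\cup_LF$ satisfies $\APL(IX)\simeq\cI$ and $\pi_1(IX)\cong\pi_1(X/\Sigma)$.
\end{theorem}

\begin{proof}
We have $H(B^+)=\QQ\oplus H^*(L)_{\geq1}$. Since $n-s\geq2$, Lemma~\ref{lem:semipure} shows that $H^k(L)_{\geq1}=0$ for $k\leq1$. The usual inductive construction therefore gives a minimal Sullivan model $\mu:\wedge V\to B^+$, with $V$ of finite type and concentrated in degrees $\geq2$. The algebra $\wedge V$ is cofibrant, so the composite $\wedge V\to B\simeq\APL(L)$ is represented by a morphism $\varphi:\wedge V\to\APL(L)$.

Let $Y$ be the spatial realization of $\wedge V$. By \cite[Section 17]{FHT}, $Y$ is simply connected, the canonical morphism $\wedge V\to\APL(Y)$ is a quasi-isomorphism, and $\varphi$ is induced up to homotopy by a map $L\to Y$. Lemma~\ref{lem:finite} factors this map through a finite simply connected complex $F\supset L$. We obtain a quasi-isomorphism $\wedge V\to\APL(F)$ whose composite with the restriction to $L$ is homotopic to $\varphi$. Together with Proposition~\ref{prop:model}, this shows that the two diagrams are quasi-isomorphic. In particular $\widetilde H^*(F)$ maps isomorphically onto $H^*(L)_{\geq1}$, which is a complement by (\ref{eq:bounds}).

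The functor $\APL$ takes homotopy pushouts to homotopy pull-backs \cite[Section 13]{FHT}, so $\APL(IX)\simeq\cI$. Finally $IX/F=M/L\cong X/\Sigma$, and collapsing a simply connected subcomplex does not change the fundamental group.
\end{proof}

We call $IX$ the \emph{canonical intersection space} of $(X,\Sigma)$. The complex $F$ involves choices, but the rational homotopy type of $IX$ does not. Under $\widetilde H^*(IX)\cong H(\bar\cI)$, the map $\beta$ is restriction to $M$ and $\alpha$ is pull-back along $IX\to M/L$.

\begin{theorem}\label{th:ring}
There is an isomorphism
\begin{equation}\label{eq:formula}
\widetilde H^k(IX)\cong\bigoplus_{w<k}\Gr^W_wH^k_c(U)\ \oplus\ H^k_!(U)\ \oplus\ \bigoplus_{w>k}\Gr^W_wH^k(U).
\end{equation}
The cup product is given by $(\ref{eq:products})$, and it is a morphism for the split mixed Hodge structure on the right hand side. Pull-back on the three summands makes this ring a contravariant functor for morphisms $f:X'\to X$ with $f^{-1}(\Sigma)=\Sigma'$. Each such pull-back is induced by a morphism $\APL(IX)\to\APL(IX')$ in the homotopy category of cdgas.
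\end{theorem}

\begin{proof}
Formula (\ref{eq:formula}) and the description of the product follow from Theorem~\ref{th:exist} and Lemma~\ref{lem:cohomology}. Viewed as maps from $\Gr^WH^*_c(U)$ and to $\Gr^WH^*(U)$, both $\alpha$ and $\beta$ are morphisms of Hodge structures. So are the products on $\Gr^WH^*(U)$ and its action on $\Gr^WH^*_c(U)$. The two cases at the end of the proof of Lemma~\ref{lem:cohomology} then show that the cup product of $IX$ is a morphism too. The morphism of Proposition~\ref{prop:model}(3) restricts to a morphism $\cI\to\cI'$ which commutes with $\alpha$ and $\beta$ in cohomology. This gives the remaining assertions.
\end{proof}

\section{Uniqueness and comparison with earlier constructions}\label{sec:comparison}

\subsection{Isolated singularities}

If $\Sigma$ is finite, Lemma~\ref{lem:semipure} gives $J^*=H^{<n}(L)$, and $H^{\geq n}(L)$ is the only complement. The model in the next proof is of the kind used in \cite{Ban16,Wr2}.

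\begin{proposition}\label{prop:isolated}
If $\Sigma$ is finite, the intersection spaces of all cotruncations have the same rational homotopy type. In particular, every middle perversity intersection space of Banagl has the rational homotopy type of $IX$.
\end{proposition}

\begin{proof}
Put $\Omega=\APL(L)$. Choose a linear complement $D$ of $d\Omega^{n-1}$ in $\Omega^n$. Then $\Omega'=\QQ\oplus D\oplus\Omega^{>n}$ is a sub-cdga with cohomology $\QQ\oplus H^{\geq n}(L)$.

Let $L\to F$ be any cotruncation, let $\wedge V$ be the minimal model of $F$, and let $\varphi:\wedge V\to\Omega$ be the induced morphism. The reduced cohomology of $F$ vanishes below degree $n\geq2$, so $V=V^{\geq n}$ and $dV^n=0$. Choose a linear map $\eta:V^n\to\Omega^{n-1}$ with $(\varphi+d\eta)(V^n)\subset D$. The formula $v\mapsto\varphi(v)+d(t\,\eta(v))$ defines a homotopy on $\wedge(V^n)$. It extends to a homotopy on $\wedge V$ starting at $\varphi$, because $\wedge(V^n)\to\wedge V$ is a cofibration. Its end point $\varphi'$ takes values in $\Omega'$, and $\varphi':\wedge V\to\Omega'$ is a quasi-isomorphism. Hence $\APL(M\cup_LF)\simeq\APL(M)\times_\Omega\Omega'$, which does not depend on $F$. The last assertion follows from Lemma~\ref{lem:classical}(1).
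\end{proof}

\subsection{A characterization by functoriality}

Let $R^*$ be the image of $H^*(U)\to H^*(L)$.

\begin{lemma}\label{lem:max}
Every complement satisfies $b_k(C)\leq\dim\widetilde H^k(IX)$ for all $k$. Equality holds for all $k$ if and only if $R^*=(R^*\cap J^*)+(R^*\cap C^*)$.
\end{lemma}

\begin{proof}
We have $r_k(C)=\dim R^k-\dim(R^k\cap C^k)\geq\dim(R^k\cap J^k)$, with equality exactly when the stated decomposition holds in degree $k$. It holds for $C^*=H^*(L)_{\geq1}$, because $R^*$ is graded by weights. Now use (\ref{eq:betti}) and Lemma~\ref{lem:classical}(2).
\end{proof}

\begin{theorem}\label{th:unique}
Suppose that a complement $C^*(X)$ is chosen for every singular normal projective variety $X$, with $\Sigma=\Sing(X)$. Assume that pull-back sends $C^*(X')$ into $C^*(X)$ for every closed embedding $X\subset X'$ with $X\cap\Sing(X')=\Sing(X)$. Then $b_k(C(X))=\dim\widetilde H^k(IX)$ for all $X$ and $k$.
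\end{theorem}

The complements $H^*(L)_{\geq1}$ satisfy the assumption, by Lemma~\ref{lem:split}.

\begin{proof}
Let $Y$ be a projective quadric cone of dimension $2$, with regular part $Y_0$, and let $y\in Y_0$. Embed $X$ in $X'=X\times Y$ as $X\times\{y\}$. This embedding is of the required kind, and $U'=U\times Y_0$. The restriction $H^*(U')\to H^*(U)$ is onto. The restriction $H^*_c(U')\to H^*_c(U)$ is zero, by the K\"unneth formula and the vanishing of $H^0_c(Y_0)$. By naturality of (\ref{eq:les}), the image of $H^*(L')\to H^*(L)$ contains $R^*$ and is contained in $\Ker\delta=R^*$.

This map sends $J^*(X')$ into $J^*(X)$, by Lemma~\ref{lem:semipure}, and $C^*(X')$ into $C^*(X)$, by assumption. Hence $R^*=(R^*\cap J^*)+(R^*\cap C^*(X))$, and Lemma~\ref{lem:max} applies.
\end{proof}

\subsection{Intersection space complexes with two strata}

Assume that $\Sigma$ is smooth of pure codimension $c$ and that $\{U,\Sigma\}$ is a Whitney stratification. Put $G=i^*j_*\QQ_U$ and $G'=i^*IC$. The natural morphism $\iota:G'\to G$ identifies $G'$ with the truncation of $G$ in degrees $\leq c-1$. By \cite[Theorem 7.3]{AF}, the intersection space complexes for the middle perversity are the fibres $IS_\lambda$ of the composites
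$$j_*\QQ_U\to i_*G\xrightarrow{\ \lambda\ }i_*G',$$
where $\lambda$ is a retraction of $\iota$ in the derived category of sheaves. Such a retraction need not exist.

\begin{theorem}\label{th:sheaf}
Suppose that $X$ admits an intersection space complex for the middle perversity.
\begin{enumerate}
\item For every retraction $\lambda$ we have $\dim\HH^k(X,IS_\lambda)\leq\dim\widetilde H^k(IX)$.
\item There is a retraction $\lambda_0$ with $\HH^*(X,IS_{\lambda_0})\cong\widetilde H^*(IX)$.
\item If $\lambda$ is a retraction in $D^bMHM(\Sigma)$, then $\Gr^W\HH^*(X,IS_\lambda)\cong\widetilde H^*(IX)$ as Hodge structures.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\iota$ has a retraction, it identifies $\HH^*(\Sigma,G')$ with $J^*$. The kernel $C^*_\lambda$ of $\HH^*(\lambda)$ is therefore a complement, and there is an exact sequence
\begin{equation}\label{eq:IS}
\cdots\to\HH^k(X,IS_\lambda)\to H^k(U)\to H^k(L)/C^k_\lambda\to\HH^{k+1}(X,IS_\lambda)\to\cdots.
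\end{equation}
So $\dim\HH^k(X,IS_\lambda)=b_k(C_\lambda)$, and (1) follows from Lemma~\ref{lem:max}.

The morphism $\iota$ lifts to $D^bMHM(\Sigma)$. Hence the spaces of morphisms of complexes of sheaves $\Hom(G,G')=\HH^0(\Sigma,\mathcal Hom(G,G'))$ and $\Hom(G',G')$ have mixed Hodge structures. Composition with $\iota$ is a morphism between them, the identity of $G'$ spans a copy of $\QQ(0)$, and the evaluation
$$\Hom(G,G')\otimes H^*(L)\to\HH^*(\Sigma,G')$$
is a morphism. Let $\lambda_0$ be the component of weight $0$ of a retraction $\lambda$, for the splitting of Lemma~\ref{lem:split}. Then $\lambda_0\iota$ is the component of weight $0$ of $\lambda\iota=\mathrm{id}$, so $\lambda_0$ is a retraction. Moreover $\HH^*(\lambda_0)$ preserves the weight gradings. Its kernel is thus a complement of $H^*(L)_{\leq0}$ which is graded by weights, so it equals $H^*(L)_{\geq1}$. This proves (2).

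In case (3), the sequence (\ref{eq:IS}) is one of mixed Hodge structures, and its third term is isomorphic to $W_kH^k(L)$. Apply $\Gr^W_w$ and compare with (\ref{eq:les}). We find that $\Gr^W_w\HH^k(X,IS_\lambda)$ is $\Gr^W_wH^k_c(U)$ for $w<k$, is $H^k_!(U)$ for $w=k$, and is $\Gr^W_wH^k(U)$ for $w>k$. This is (\ref{eq:formula}).
\end{proof}

\begin{remark}
The duality theorem of \cite[Section 10.2]{AF} concerns generic retractions, which give the smallest Betti numbers. Hodge theory and functoriality both select the largest ones.
\end{remark}

\section{Behaviour under smoothing}\label{sec:smoothing}

Let $f:\mathcal X\to\Delta$ be a flat projective family over a disc, which is the restriction of an algebraic family over a curve. Assume that $\mathcal X$ is smooth, that $f$ is smooth over the punctured disc, and that the scheme $f^{-1}(0)$ is $X$. Give $H^k(X_t)$ its limit mixed Hodge structure and let $h$ be the monodromy. We use the generalized Clemens--Schmid sequence \cite[Theorem 1.1]{KL}, an exact sequence of mixed Hodge structures
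\begin{equation}\label{eq:CS}
H_{2n-k+2}(X)(-n-1)\to H^k(X)\xrightarrow{\ sp\ }\Ker\big(h-1\,|\,H^k(X_t)\big)\to0.
\end{equation}
The first term has weights $\geq k$ and the second has weights $\leq k$, so the kernel of $sp$ is pure of weight $k$.

\begin{theorem}\label{th:smoothing}
For $2s+2\leq k\leq2n-2s-2$ we have
$$\dim H^k(IX)=\dim\Ker\big((h-1)^2\,|\,H^k(X_t)\big).$$
In particular $b_k(IX)\leq b_k(X_t)$, with equality if and only if $(h-1)^2=0$ on $H^k(X_t)$. In that case there is an isomorphism of Hodge structures $\theta:H^k(IX)\to\Gr^WH^k(X_t)$. These isomorphisms satisfy $\theta(xy)=\theta(x)\theta(y)$ whenever all three are defined.
\end{theorem}

\begin{proof}
Let $\alpha_t:H^*_c(U)\to H^*(X_t)$ be the composite of $H^*_c(U)\to H^*(X)$ with $sp$. Let $\beta_t:H^*(X_t)\to H^*(U)$ be its transpose under Poincar\'e duality. Both are morphisms of mixed Hodge structures. Since $f$ is a submersion along $U$, the manifold $M$ embeds in $X_t$, and $\alpha_t$ and $\beta_t$ are extension by zero and restriction. So $\beta_t\alpha_t$ is the natural map $H^*_c(U)\to H^*(U)$, and $\alpha_t,\beta_t$ satisfy the rules (\ref{eq:products}).

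The map $H^l_c(U)\to H^l(X)$ is an isomorphism for $l\geq2s+2$, hence for $l=k$ and $l=2n-k$. By (\ref{eq:CS}) and duality, the following hold in degree $k$:
\begin{itemize}
\item[(a)] $\alpha_t$ has image $\Ker(h-1)$, and its kernel is pure of weight $k$;
\item[(b)] $\beta_t$ has kernel $\im(h-1)$, and its cokernel is pure of weight $k$.
\end{itemize}
Among the Jordan blocks of $h$ on $H^k(X_t)$ with eigenvalue $1$, let $a_k$ be the number of size one and $c_k$ the number of larger size. Poincar\'e duality gives $c_{2n-k}=c_k$. The weight filtration is the monodromy filtration centred at $k$, so the invariant vector of a block of size $m$ has weight $k-m+1$. By (a), $\dim W_{k-1}H^k_c(U)=c_k$. The same equality in degree $2n-k$ and duality give $\dim H^k(U)/W_k=c_k$. By (a) and (b),
$$H^k_!(U)\cong\Ker(h-1)\big/\big(\Ker(h-1)\cap\im(h-1)\big),$$
which has dimension $a_k$. Now (\ref{eq:formula}) gives $\dim H^k(IX)=a_k+2c_k=\dim\Ker(h-1)^2$.

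Suppose that $(h-1)^2=0$ on $H^k(X_t)$. Then $W_{k-1}=\im(h-1)$ and $W_k=\Ker(h-1)$. By (a) and (b), $\alpha_t$ is bijective in negative excess and surjective in excess zero, while $\beta_t$ is injective in excess zero and bijective in positive excess. The maps $\alpha$ and $\beta$ have the same properties. So there is a unique isomorphism $\theta$ preserving weights with $\theta\alpha=\alpha_t$ and $\beta_t\theta=\beta$. It is a morphism of Hodge structures because these four maps are. It is multiplicative because the rules (\ref{eq:products}) determine the products on both sides.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{A variety with no intersection space complex}

\begin{example}\label{ex:AF}
Let $\mathcal S$ be the tautological bundle of rank $2$ on $Gr(2,3)\cong\PP^2$. The variety of tensors of rank at most $1$ in $\mathcal S\otimes\CC^2$ has no middle perversity intersection space complex for its natural stratification \cite[Section 9.3]{AF}. Hence neither has its closure $X$ in $\PP((\mathcal S\otimes\CC^2)\oplus\mathcal O)$, a normal fivefold with $\Sigma\cong\PP^2$.

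Here $U$ is a line bundle over $Y=\PP(\mathcal S)\times\PP^1$. Its Euler class is $a+b$, where $a$ and $b$ are the hyperplane classes pulled back by the $\PP^1$-bundle $Y\to\PP(\CC^3)\times\PP^1$. Both $H^*(U)$ and $H^*_c(U)$ have excess zero, so $\widetilde H^*(IX)$ is the ideal $(a+b)\subset H^*(Y)$. Multiplication by $a+b$ on $\QQ[a,b]/(a^3,b^2)$ has ranks $1,2,1$, and $H^*(Y)$ is free over this ring on generators of degrees $0$ and $2$. The non-zero reduced Betti numbers of $IX$ are therefore
$$(b_2,b_4,b_6,b_8)=(1,3,3,1).$$
\end{example}

\subsection{Counterexamples}

The first counterexample shows that Theorem~\ref{th:exist} is false for truncations.

\begin{example}\label{ex:toric}
The weighted projective plane $Y=\PP(1,2,3)$ is a rational homology manifold with two singular points. Let $Y_0$ be its regular part. The non-zero groups $H^k_c(Y_0)$ are $\QQ(0),\QQ(-1),\QQ(-2)$, in degrees $1,2,4$. The non-zero groups $H^k(Y_0)$ are $\QQ(0),\QQ(-1),\QQ(-2)$, in degrees $0,2,3$. Choose generators $x\in H^3(Y_0)$ and $y\in H^1_c(Y_0)$. By Poincar\'e duality $xy\neq0$.

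Let $X=Y\times Y$ and $\Sigma=\Sing(X)$, so that $U=Y_0\times Y_0$. By the K\"unneth formula and (\ref{eq:les}), both $H^3(L)$ and $H^4(L)$ are pure of weight $4$. Hence $J^3=0$ and $J^4=H^4(L)$. The class $y\otimes y\in H^2_c(U)$ has weight $0$, so it vanishes in $H^2(U)$ and equals $\delta z$ for some $z\in H^1(L)$. Let $\xi\in H^3(L)$ be the restriction of $x\otimes1$. Then $\delta(\xi z)=\pm xy\otimes y\neq0$, so $\xi z\neq0$.

For a truncation we would have $H^3(L_<)=0$, so $\xi z$ would vanish on $L_<$. But $H^4(L)\to H^4(L_<)$ would be injective. Thus $L$ has no truncation.
\end{example}

The next two counterexamples use the following remark. If two classes of $H^*(L)$ lie in degrees where $J^*$ vanishes, and their product is a non-zero element of $J^*$, then no complement is closed under products. In that case there is no cotruncation.

\begin{example}\label{ex:real}
Definition~\ref{def:cotr} makes sense for any compact smoothly stratified pseudomanifold with strata of even codimension. Compose the projection $E=\CC\PP^3\times S^1\to\CC\PP^3$ with the twistor fibration. We obtain a bundle $E\to S^4$ with fibre $S^2\times S^1$. Let $X$ be the double of its mapping cylinder along $E$. It is a compact oriented pseudomanifold of dimension $8$, with two singular strata of codimension $4$, and $L=E\sqcup E$.

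The group $IH^*(T)$ is concentrated in degrees $0,1,4,5$, so $J^2=0$. If $x$ generates $H^2(\CC\PP^3)$, then $x^2$ is non-zero and is pulled back from $S^4$, so it lies in $J^4$. Hence $L$ has no cotruncation. Algebraicity cannot be replaced by evenness of the codimensions.
\end{example}

\begin{example}\label{ex:perversity}
Let $E$ be a smooth plane cubic. Its equation defines a normal threefold $X\subset\PP(\mathcal O(-1)^{\oplus3}\oplus\mathcal O)$, a bundle over $\PP^1$ of cones over $E$, with $\Sigma\cong\PP^1$. The link $L$ is the circle bundle over $E\times\PP^1$ with Euler class $-(3\omega+\eta)$, where $\omega$ and $\eta$ are the orientation classes of the factors.

For the top perversity, the intersection homology of the normal space $T$ is its ordinary homology. So the analogue of $J^*$ is the image of $H^*(\PP^1)$, spanned by $1$ and $\eta$. Choose $x,y\in H^1(E)$ with $xy=\omega$. By the Gysin sequence, $xy=-\eta/3\neq0$ in $H^2(L)$. Hence there is no cotruncation for the top perversity.
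\end{example}

\section{Duality}\label{sec:duality}

\subsection{The top cell}

In the setting of \cite{Kl1,Wr1}, a top cell can be attached when the fundamental class of $L$ is rationally spherical in the cofibre of the truncation. For our cotruncation this property always holds, as we now show.

Since $U$ is connected and not compact, $H^{2n}_c(U)=\QQ(-n)$ and $H^{2n}(U)=0$. Evaluation on the fundamental class,
$$\textstyle\int_L:H^{2n-1}(L)\to\QQ,$$
is identified with $\delta:H^{2n-1}(L)\to H^{2n}_c(U)$. So it is onto, it vanishes on $R^{2n-1}$, and it vanishes on all components of weight different from $2n$.

Let $S=\QQ\oplus\QQ\sigma$ be the weighted cdga with zero differential in which $\sigma$ has degree $2n-1$ and weight $2n$. It is a model of the sphere $S^{2n-1}$. For $b\in\tau B$, the component $b^{2n-1,2n}$ has excess $1$ and is therefore a cocycle. Define
$$\varepsilon:B^+\to S,\qquad\varepsilon(c+b)=c+\Big(\int_L[b^{2n-1,2n}]\Big)\sigma\qquad(c\in\QQ,\ b\in\tau B).$$

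\begin{lemma}\label{lem:sphere}
The map $\varepsilon$ is a morphism of weighted cdgas and is surjective in cohomology. Up to an automorphism of $S$, it is a model of a continuous map $g:S^{2n-1}\to F$.
\end{lemma}

\begin{proof}
The map $\varepsilon$ vanishes on coboundaries, so it commutes with the differentials. By (\ref{eq:tau}), a product of two elements of $\tau B$ has no component of excess $1$. Hence $\varepsilon$ vanishes on such products, and it is multiplicative because $\sigma^2=0$. It is surjective in cohomology because $\int_L$ is non-zero in weight $2n$.

Let $\mu:\wedge V\to B^+$ be as in the proof of Theorem~\ref{th:exist}. The morphism $\varepsilon\mu$ is determined by a linear form on $V^{2n-1}$. Since $F$ is simply connected with minimal model $\wedge V$, taking models of maps gives an isomorphism $\pi_{2n-1}(F)\otimes\QQ\cong\Hom(V^{2n-1},\QQ)$; see \cite[Theorem 15.11]{FHT}. So, for some integer $m>0$, the multiple of our form by $m$ comes from a map $g$. Its model is $\varepsilon\mu$ followed by the automorphism $\sigma\mapsto m\sigma$.
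\end{proof}

\subsection{Poincar\'e duality}

\begin{theorem}\label{th:duality}
Let $\widehat{IX}=IX\cup_ge^{2n}$. Its rational homotopy type depends only on $(X,\Sigma)$. We have $H^k(\widehat{IX})=H^k(IX)$ for $k\neq2n$ and $H^{2n}(\widehat{IX})=\QQ(-n)$, and the cup product
$$H^k(\widehat{IX})\times H^{2n-k}(\widehat{IX})\to H^{2n}(\widehat{IX})$$
is a perfect pairing of Hodge structures for every $k$. If $n$ is even, the intersection form of $\widehat{IX}$ is the orthogonal sum of a hyperbolic form and the intersection form on $H^n_!(U)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:exist} and Lemma~\ref{lem:sphere}, $\APL(\widehat{IX})$ is the homotopy pull-back of $\cI\xrightarrow{\varepsilon\rho}S\leftarrow\QQ$. Since $\varepsilon\rho$ is surjective, it is modelled by the weighted cdga
$$\cP=\{a\in\cI:\ \varepsilon\rho(a)\in\QQ\}.$$
This construction is compatible with quasi-isomorphisms of $\rho$, which proves the first assertion.

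Consider the exact sequence of complexes $0\to\cP\to\cI\to\QQ\sigma\to0$. The map $H^{2n-1}(\cI)\to\QQ\sigma$ is zero, because $\int_L$ vanishes on $R^{2n-1}$. By (\ref{eq:formula}), $H^{2n}(\cI)=0$. Hence $H^k(\cP)=H^k(\cI)$ for $k\neq2n$, and $H^{2n}(\cP)$ has dimension one.

We have $K\subset\cP$ and $\cP/K=\varepsilon^{-1}(\QQ)$. Since $H^{2n}(B^+)=0$ and $\varepsilon$ is surjective in cohomology, $H^{2n}(\cP/K)=0$. So $H^{2n}_c(U)=H^{2n}(K)\to H^{2n}(\cP)$ is onto, and hence bijective. We use it to orient $\widehat{IX}$. As $K$ is an ideal of $A$, the cup product pairing satisfies
\begin{equation}\label{eq:pairing}
\langle\alpha(u),y\rangle=\int_Uu\,\beta(y),\qquad u\in H^k_c(U),\quad y\in H^{2n-k}(\cP).
\end{equation}

The pairing is clearly perfect for $k=0$ and $k=2n$, so let $0<k<2n$. The top class has excess zero. Hence classes of excess $e$ pair only with classes of excess $-e$, both on $\widehat{IX}$ and on $U$. By symmetry we may assume $e\leq0$.

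If $e<0$, then $\alpha$ is bijective in excess $e$ and $\beta$ is bijective in excess $-e$, by Lemma~\ref{lem:cohomology}. So (\ref{eq:pairing}) identifies our pairing with the pairing of $H^k_c(U)_e$ and $H^{2n-k}(U)_{-e}$, which is perfect by Poincar\'e duality on $U$.

If $e=0$, suppose that $y$ has excess zero and pairs trivially with all classes. By (\ref{eq:pairing}) and Poincar\'e duality on $U$, we get $\beta(y)=0$. Since $\beta$ is injective in excess zero, $y=0$. The same holds with $k$ and $2n-k$ exchanged, so the pairing is perfect.

Formula (\ref{eq:pairing}) also shows that the pairing is a morphism of Hodge structures, and that it is the intersection form of $U$ on $H^n(\cP)_0=H^n_!(U)$. The subspaces $H^n(\cP)_{<0}$ and $H^n(\cP)_{>0}$ are isotropic, dual to each other and orthogonal to $H^n(\cP)_0$. Their sum is therefore hyperbolic.
\end{proof}

The signature of the form on $H^n_!(U)$ is by definition the Novikov signature of $M$. This completes the proof of the Main Theorem.

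\end{document}
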